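\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HP}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\dd}{\vec d_2}
\newcommand{\ii}{\mathrm i}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp continuity of probabilistic Fr\'echet means]{Sharp Continuity of Probabilistic Fr\'echet Means\\ on the Whole Space of Persistence Diagrams}
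\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averaging time-varying persistence diagrams requires a mean that moves continuously with its input. Munch, Turner, Bendich, Mukherjee, Mattingly and Harer built one, the probabilistic Fr\'echet mean, and proved it H\"older continuous on diagrams with boundedly many points in a bounded box. They asked whether these restrictions can be removed, and conjectured that their constant can be improved.

We extend their theorem to all diagrams of finite total squared persistence and to every Wasserstein metric $\WW_p$, $1\le p<\infty$, on the output. The diameter in their constant is replaced by the standard deviation of the input plus a noise term, and the new bound is attained up to an absolute factor. We then show that a smooth perturbation gives the best modulus of continuity that any perturbation rule can have on balls, with no dependence on the number of diagrams or points. The original uniform perturbation does not achieve this modulus.
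\end{abstract}

\maketitle

\section{Introduction}

Topological data analysis summarizes a data set by its persistence diagram \cite{ELZ}, a planar multiset that records when topological features appear and disappear. Data that change over time give a path of diagrams, called a vineyard \cite{CEM}. To average several vineyards, one needs a mean of diagrams that depends continuously on its input.

The natural candidate is the Fr\'echet mean in the space of diagrams $(\DD_2,W_2)$. It was studied in \cite{MMH,TMMH}, and in more general settings in \cite{DL,CGGM}. It is unique for generic finite diagrams \cite{Turner} and under a separation condition \cite{CM}, but it jumps when the best way of grouping the points changes. See \cite{HL} for a related obstruction in finite-dimensional Alexandrov spaces.

Munch et al.\ \cite{MTB} removed the jumps by randomization. Given a tuple $X=(X_1,\dots,X_N)$, they perturb each point uniformly in a disc of radius at most $\alpha$, find the best grouping of the perturbed points, and average the original points according to it. The law $\mu_X$ of the result is the \emph{probabilistic Fr\'echet mean} (PFM). Let $S_{M,K}$ be the set of diagrams with at most $K$ points, all in $[0,M]^2$, and let $\overline M$ be the diameter of $S_{M,NK}$. Their main theorem says that for $X,Y\in(S_{M,K})^N$ and optimal matchings $\phi$,
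\begin{equation}\label{eq:old}
\WW_2(\mu_X,\mu_Y)\le C\Big(\sum|z-\phi(z)|+\dd(X,Y)^2\Big)^{1/2},\qquad
C^2=\frac2{N^2}+\frac{2\overline M^2}{\alpha^2}+\frac{4\overline M^2}{\alpha}+1,
\end{equation}
with the sum taken over matched points. It follows that the PFM is H\"older continuous on $(S_{M,K})^N$ with exponent $1/2$. They asked whether $S_{M,K}$ can be dispensed with, conjectured that $\overline M$ is an overestimate, and asked about the role of $\alpha$. We know of no later improvement of \eqref{eq:old}.

We address all three questions. We treat the \emph{uniform rule} of \cite{MTB} and a \emph{smooth rule} defined in Section~\ref{sec:pfm}. Below, $r(z)$ is the smaller of $\alpha$ and the distance from $z$ to the diagonal. The quantity $\Sigma(X)$ is the Fr\'echet standard deviation of $X$ plus a noise term that vanishes as $\alpha\to0$.

\begin{mainthm}[restated]
Let $X,Y\in\DD_2^N$ and $1\le p<\infty$. For the uniform rule and any matchings $\phi$,
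\[
\WW_p(\mu_X,\mu_Y)\le\Big(\sum|z-\phi(z)|^2\Big)^{1/2}+\big(\Sigma(X)+\Sigma(Y)\big)\min\{1,3T\}^{1/p},
\]
where $T=\alpha^{-2}\sum\max\{r(z),r(\phi(z))\}\,|z-\phi(z)|$. For the smooth rule, with $d=\dd(X,Y)$,
\[
\WW_p(\mu_X,\mu_Y)\le d+\big(\Sigma(X)+\Sigma(Y)\big)\min\{1,5d/\alpha\}^{1/p}.
\]
\end{mainthm}

So both means are H\"older continuous with exponent $1/p$ on every bounded subset of $\DD_2^N$, and they are Lipschitz there for $\WW_1$. In particular, arbitrary vineyards have a continuous mean. Three constructions show that little more can be true.
\begin{itemize}
\item On a ball of radius $R\ge R_0\alpha$, no rule has a modulus of continuity better than a constant times $R\min\{1,d/\alpha\}^{1/p}$, and the smooth rule attains this (Theorem~\ref{thm:square} and Corollary~\ref{cor:modulus}).
\item The bound for the uniform rule is attained up to an absolute factor, for every $N\ge2$ and every list of displacement lengths in $(0,\alpha]$ (Theorem~\ref{thm:spiral}).
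\item The uniform rule does not have the optimal modulus on balls (Theorem~\ref{thm:code}).
\end{itemize}

The coupling behind our upper bounds, which keeps the same grouping whenever possible, comes from \cite{MTB}. Stabilization by perturbing the input was developed for other outputs of persistence computations in \cite{BBW}, and Lipschitz randomized algorithms for graph problems are studied in \cite{KY}. The role of finite Fisher information in $\ell^2$ stability of product measures goes back to Shepp \cite{Shepp}, and the poor behavior of uniform noise in high dimension is familiar in randomized smoothing \cite{KLGF}. The main work here is to show that optimal groupings can actually detect the sharp edge of uniform noise.

\medskip\noindent\textbf{Outline.} Sections~\ref{sec:diag} and~\ref{sec:frechet} cover diagrams, Fr\'echet means and groupings. Section~\ref{sec:pfm} defines the PFM on the whole space. The results are stated in Section~\ref{sec:cont}. The upper bounds are proved in Section~\ref{sec:proof} and the lower bounds in Section~\ref{sec:examples}. Section~\ref{sec:concl} lists what remains open.

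\section{Diagrams and Vineyards}\label{sec:diag}

We record a feature with birth time $b$ and death time $d$ in the rotated coordinates $(u,v)=(b+d,\,d-b)/\sqrt2$. The diagonal is then $\Delta=\{v=0\}$, and the \emph{height} $v$ of a point of $\HP=\{v>0\}$ is its distance to $\Delta$.

\begin{defn}
The space $\DD_2$ consists of the countable multisets in $\HP$ whose heights are square summable. A \emph{matching} of two diagrams pairs some points of one bijectively with some points of the other, and pairs each remaining point with a point of $\Delta$. Its cost is the sum of the squared distances within pairs. The distance $W_2$ is the square root of the infimum of the costs.
\end{defn}

For tuples $X,Y\in\DD_2^N$ put
\[
\dd(X,Y)^2=\sum_{i=1}^NW_2(X_i,Y_i)^2,\qquad \rho(X)^2=\frac1N\sum_{i=1}^NW_2(X_i,\emptyset)^2,\qquad \BB_R=\{X:\rho(X)\le R\}.
\]
Every bounded subset of $\DD_2^N$ lies in some ball $\BB_R$. A \emph{vineyard} is a continuous map $[0,1]\to\DD_2$.

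For probability measures on $\DD_2$, the distance $\WW_p(\mu,\mu')$ is the infimum of $(\mathbb E\,W_2(Z,Z')^p)^{1/p}$ over couplings with $Z\sim\mu$ and $Z'\sim\mu'$. Throughout, $1\le p<\infty$.

\section{Fr\'echet Means of Diagrams}\label{sec:frechet}

\subsection{The Fr\'echet function}
For $X\in\DD_2^N$ let
\[
F_X(Z)=\frac1N\sum_{i=1}^NW_2(X_i,Z)^2,\qquad\sigma(X)=\inf_{Z\in\DD_2}F_X(Z)^{1/2}.
\]
A minimizer is a \emph{Fr\'echet mean}, and $\sigma(X)\le\rho(X)$ is the standard deviation. The triangle and Minkowski inequalities give
\begin{equation}\label{eq:mink}
\big|F_X(Z)^{1/2}-F_Y(Z)^{1/2}\big|\le\frac{\dd(X,Y)}{\sqrt N},\qquad W_2(Z,Z')\le F_X(Z)^{1/2}+F_X(Z')^{1/2}.
\end{equation}

\subsection{Labelings, selections and groupings}
A \emph{labeling} of $X$ is a countable set $I=I_1\sqcup\dots\sqcup I_N$ together with points $x_a=(u_a,v_a)\in\HP\cup\Delta$, $a\in I$, such that $X_i$ is the multiset of off-diagonal $x_a$ with $a\in I_i$. Matchings of each $X_i$ with $Y_i$ amount to labelings $x$ of $X$ and $y$ of $Y$ by a common set. With $\|x-y\|^2=\sum_a|x_a-y_a|^2$, we have $\dd(X,Y)=\inf\|x-y\|$.

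A \emph{selection} is a nonempty set $s\subset I$ with at most one label in each $I_i$. A \emph{grouping} $G$ is a partition of $I$ into selections. The cost of a selection is
\begin{equation}\label{eq:cost}
c_x(s)=\min_{z\in\R^2}\Big(\sum_{a\in s}|x_a-z|^2+(N-|s|)\,v(z)^2\Big)
=\sum_{a\in s}|x_a|^2-\frac1{|s|}\Big(\sum_{a\in s}u_a\Big)^2-\frac1N\Big(\sum_{a\in s}v_a\Big)^2,
\end{equation}
and the minimum is attained at $\mean_x(s)=\big(\frac1{|s|}\sum u_a,\frac1N\sum v_a\big)$. Put $c_x(G)=\sum_{s\in G}c_x(s)$, and let $\mean_x(G)$ be the diagram of the points $\mean_x(s)$. For finite diagrams the next lemma is essentially in \cite{TMMH,MTB,CM}.

\begin{lemma}\label{lem:group}
Let $x,y$ label $X,Y$, and let $G$ be a grouping.
\begin{enumerate}
\item[(a)] $W_2(\mean_xG,\emptyset)\le\rho(X)$ and $NF_X(\mean_xG)\le c_x(G)$.
\item[(b)] $N\sigma(X)^2=\inf_Gc_x(G)$.
\item[(c)] $W_2(\mean_xG,\mean_yG)\le\|x-y\|$ and $c_x(G)^{1/2}\le c_y(G)^{1/2}+\|x-y\|$.
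\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from $(\frac1N\sum_{a\in s}v_a)^2\le\frac1N\sum_{a\in s}v_a^2$. For the second, match $\mean_x(s)$ with the member of $s$ in $I_i$, or with $\Delta$ if there is none. These $N$ \emph{induced matchings} have total cost at most $c_x(G)$.

(b) Take any $Z$ and matchings of $Z$ with each $X_i$. Group the off-diagonal points that share a partner in $Z$, and leave every other label alone. By \eqref{eq:cost}, this grouping costs no more than the matchings do in total. The reverse inequality is (a).

(c) Cauchy--Schwarz gives $|\mean_x(s)-\mean_y(s)|^2\le\sum_{a\in s}|x_a-y_a|^2$. Also, $c_x(s)$ is a nonnegative quadratic form bounded by $\sum_{a\in s}|x_a|^2$. Its square root is therefore a seminorm dominated by the Euclidean norm. Sum over $s$, using Minkowski's inequality.
\end{proof}

For a finite labeling by off-diagonal points, call $G$ \emph{optimal} if it minimizes $c_x$. By (a) and (b), its mean is then a Fr\'echet mean and its induced matchings are optimal. For $a\ne b$, the coefficient of $v_av_b$ in $c_x(G)$ is nonzero exactly when $a$ and $b$ share a selection. So distinct groupings have distinct cost polynomials, and the optimal grouping is unique for Lebesgue almost every $x$, as was shown in \cite{Turner}.

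\section{The Mean as a Distribution}\label{sec:pfm}

\subsection{Perturbation rules}
Fix $\alpha>0$ and put $r(z)=\min\{\alpha,v(z)\}$.

\begin{defn}
A \emph{rule} consists of a probability density $\psi$ on the open unit disc and a function $\chi:[0,1]\to[0,1]$ with $\chi(1)=1$ and $\sup_{t>0}\chi(t)/t^2<\infty$, $\chi(0)=0$. A point $z$ is \emph{retained} with probability $\chi(r(z)/\alpha)$, and is then moved to $z+r(z)\xi$, where $\xi$ has density $\psi$. Otherwise it is \emph{discarded}. We write $\eta_z$ for the law of the outcome.
\end{defn}

The \emph{uniform rule}, which is that of \cite{MTB}, and the \emph{smooth rule} are, respectively,
\[
\psi=\frac1\pi,\quad\chi(t)=t^2\qquad\text{and}\qquad\psi(w)=\frac3\pi(1-|w|^2)^2,\quad\chi(t)=\sin^2\frac{\pi t}2.
\]

\subsection{The random grouping}
Let $x$ label $X\in\DD_2^N$, and perturb all labels independently. Since $\sum r(x_a)^2<\infty$, the Borel--Cantelli lemma shows that almost surely only finitely many labels are retained. Their new positions almost surely have a unique optimal grouping. Add each discarded label as a singleton, and call the resulting grouping $\HH_x$. It takes only countably many values.

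\begin{defn}
The \emph{probabilistic Fr\'echet mean} of $X$ is
\[
\mu_X=\sum_G\Prob(\HH_x=G)\,\delta_{\mean_x(G)}.
\]
\end{defn}

Labels on $\Delta$ are always discarded and contribute nothing, so $\mu_X$ does not depend on the labeling. For finite diagrams and the uniform rule, it is the measure of \cite{MTB}. Scaling $X$ and $\alpha$ by a common factor scales $\mu_X$ by that factor. We put
\[
\tau(X)^2=\frac1N\sum_ar(x_a)^2,\qquad\Sigma(X)=\sigma(X)+2\tau(X)\le3\rho(X).
\]

\begin{lemma}\label{lem:atoms}
Every atom $Z$ of $\mu_X$ satisfies $F_X(Z)^{1/2}\le\Sigma(X)$.
\end{lemma}

\begin{proof}
Let $x'_a$ be the new position of $a$ if it is retained, and the projection of $x_a$ to $\Delta$ otherwise. A discarded label has $v_a=r(x_a)$, so $\|x-x'\|\le\sqrt N\tau(X)$. Let $X'$ be the tuple labeled by $x'$. Singletons on $\Delta$ cost nothing, so $c_{x'}(\HH_x)=N\sigma(X')^2$. Lemma~\ref{lem:group}(c) and \eqref{eq:mink} give
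\[
c_x(\HH_x)^{1/2}\le\sqrt N\sigma(X')+\|x-x'\|\le\sqrt N\sigma(X)+2\|x-x'\|\le\sqrt N\,\Sigma(X).
\]
Now apply Lemma~\ref{lem:group}(a).
\end{proof}

By dominated convergence, $\tau(X)\to0$ as $\alpha\to0$. So the atoms of $\mu_X$ minimize the Fr\'echet function up to an error that tends to zero, uniformly over the atoms.

\section{Continuity}\label{sec:cont}

\begin{thm}\label{thm:main}
Let $X,Y\in\DD_2^N$.
\begin{enumerate}
\item[(a)] For the uniform rule and any labelings $x,y$ of $X,Y$ by a common set,
\[
\WW_p(\mu_X,\mu_Y)\le\|x-y\|+\big(\Sigma(X)+\Sigma(Y)\big)\min\{1,3T(x,y)\}^{1/p},
\]
where $T(x,y)=\alpha^{-2}\sum_a\max\{r(x_a),r(y_a)\}\,|x_a-y_a|$.
\item[(b)] For the smooth rule, with $d=\dd(X,Y)$,
\[
\WW_p(\mu_X,\mu_Y)\le d+\big(\Sigma(X)+\Sigma(Y)\big)\min\{1,5d/\alpha\}^{1/p}.
\]
\end{enumerate}
\end{thm}

A pair of off-diagonal points contributes at most $|x_a-y_a|/\alpha$ to $T$. A pair with a point on $\Delta$ contributes at most $|x_a-y_a|^2/\alpha^2$. So for $p=2$, part (a) has the shape of \eqref{eq:old}, with $\Sigma(X)+\Sigma(Y)$ in place of $\overline M$. We draw two consequences before turning to sharpness.

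\begin{cor}\label{cor:holder}
For either rule, $X\mapsto\mu_X$ is H\"older continuous with exponent $1/p$ on every bounded subset of $\DD_2^N$. For the uniform rule, $X,Y\in\BB_R$ and $d=\dd(X,Y)$,
\[
\WW_p(\mu_X,\mu_Y)\le d+6R\big(5\sqrt N\,\tau d/\alpha^2\big)^{1/p},\qquad\tau=\max\{\tau(X),\tau(Y)\}\le R.
\]
\end{cor}

\begin{proof}
Cauchy--Schwarz gives $T\le\sqrt{2N}\,\tau\|x-y\|/\alpha^2$. Use $\Sigma\le3R$ and let $\|x-y\|\to d$. Lemma~\ref{lem:group}(a) gives $\WW_p\le2R$, so for both rules the first term may be replaced by $\min\{d,2R\}\le(2R)^{1-1/p}d^{1/p}$.
\end{proof}

On $(S_{M,K})^N$ we have $\rho\le M\sqrt{K/2}$ and $\tau\le\alpha\sqrt K$. For $p=2$, the coefficient of $\sqrt{d/\alpha}$ is thus $O(MK^{3/4}N^{1/4})$. The H\"older constant of \cite{MTB} gives at least $MKN$.

\begin{cor}
Let $\gamma_1,\dots,\gamma_N$ be any vineyards. For either rule, $t\mapsto\mu_{(\gamma_1(t),\dots,\gamma_N(t))}$ is continuous for every $\WW_p$. If the vineyards are Lipschitz, it is Lipschitz for $\WW_1$.
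\end{cor}

\begin{proof}
The path $(\gamma_1,\dots,\gamma_N)$ has bounded image, so Corollary~\ref{cor:holder} applies.
\end{proof}

The coefficient $1$ of the first term in Theorem~\ref{thm:main} is exact. Take $X_1=\{(0,v)\}$ and $Y_1=\{(h,v)\}$ with $0<h\le v/N$, and let all other diagrams be empty. Then $\WW_p(\mu_X,\mu_Y)=h=\dd(X,Y)$, while the second term tends to $0$ as $\alpha\to\infty$. The remaining results concern the second term.

\begin{thm}\label{thm:square}
There is an absolute constant $R_0\ge1$ with the following property. For every rule, every $N\ge2$, every $R\ge R_0\alpha$ and every $0<\delta\le\alpha$, there are tuples $X,Y\in\BB_R$ of two-point diagrams with $\dd(X,Y)=\delta$ and
\[
\WW_p(\mu_X,\mu_Y)\ge\frac R{126}\,(\delta/\alpha)^{1/p}.
\]
\end{thm}

Hence the exponent $1/p$ is optimal. Letting $R\to\infty$ shows that no PFM is uniformly continuous on all of $\DD_2^N$, so Corollary~\ref{cor:holder} must be restricted to bounded sets.

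\begin{cor}\label{cor:modulus}
For the smooth rule, let $\Omega_p(R,\delta)$ be the supremum of $\WW_p(\mu_X,\mu_Y)$ over $X,Y\in\BB_R$ with $\dd(X,Y)\le\delta$. For all $N\ge2$, $R\ge R_0\alpha$ and $\delta>0$,
\[
\frac1{126}\le\frac{\Omega_p(R,\delta)}{R\min\{1,\delta/\alpha\}^{1/p}}\le31.
\]
\end{cor}

\begin{proof}
For $\delta\le\alpha$, combine Theorems~\ref{thm:main}(b) and~\ref{thm:square}, using $\delta\le R(\delta/\alpha)^{1/p}$. For $\delta>\alpha$, use monotonicity in $\delta$ and $\Omega_p\le2R$.
\end{proof}

One would like the uniform rule to obey the same bounds. It does not: the $\ell^1$ sum $T$ is the correct quantity.

\begin{thm}\label{thm:spiral}
Use the uniform rule, and let $N\ge2$ and $h_1,\dots,h_k\in(0,\alpha]$. There are tuples $X,Y$ of finite diagrams such that $Y$ arises from $X$ by moving $k$ points through the distances $h_1,\dots,h_k$, with $\dd(X,Y)^2=\sum h_l^2$ and $T=\sum h_l/\alpha$, and
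\[
\WW_p(\mu_X,\mu_Y)\ge\frac1{32}\big(\Sigma(X)+\Sigma(Y)\big)\min\{1,T\}^{1/p}.
\]
The ratio $\dd(X,Y)/\WW_p(\mu_X,\mu_Y)$ can be made arbitrarily small.
\end{thm}

With $h_l=\alpha/k$ we get $T=1$ and $\dd(X,Y)=\alpha/\sqrt k$. So Theorem~\ref{thm:main}(b) fails for the uniform rule whatever the constants, even for $N=2$. The weaker upper bound of Corollary~\ref{cor:modulus} fails too.

\begin{thm}\label{thm:code}
Use the uniform rule, and let $\varepsilon>0$. There are $N$, $R\ge R_0\alpha$ and tuples $X,Y\in\BB_R$ of finite diagrams with $\dd(X,Y)\le\varepsilon\alpha$ and $\WW_1(\mu_X,\mu_Y)\ge R/10$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first reduce the theorem to a bound on total variation, and then prove that bound for each rule. Write $P_x=\bigotimes_a\eta_{x_a}$ for the law of the whole perturbation.

\subsection{Coupling the groupings}

\begin{prop}\label{prop:couple}
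For every rule,
\[
\WW_p(\mu_X,\mu_Y)\le\|x-y\|+\big(\Sigma(X)+\Sigma(Y)\big)\TV(P_x,P_y)^{1/p}.
\]
\end{prop}

\begin{proof}
The groupings $\HH_x$ and $\HH_y$ are the same function of the outcomes of the perturbations. They can therefore be coupled so as to differ with probability at most $\TV(P_x,P_y)$. Put $Z=\mean_x\HH_x$ and $Z'=\mean_y\HH_y$. If the groupings agree, then $W_2(Z,Z')\le\|x-y\|$ by Lemma~\ref{lem:group}(c). In all cases, \eqref{eq:mink} and Lemma~\ref{lem:atoms} give
\[
W_2(Z,Z')\le F_X(Z)^{1/2}+F_Y(Z')^{1/2}+\|x-y\|\le\Sigma(X)+\Sigma(Y)+\|x-y\|.
\]
Thus $W_2(Z,Z')\le\|x-y\|+(\Sigma(X)+\Sigma(Y))\mathbf 1_{\HH_x\ne\HH_y}$. Take $L^p$ norms.
\end{proof}

\subsection{The uniform rule}

\begin{lemma}\label{lem:tv}
For the uniform rule, $\TV(P_x,P_y)\le3T(x,y)$.
\end{lemma}

\begin{proof}
Total variation is subadditive over products, so consider one pair $z,z'$. Put $h=|z-z'|$, $r=r(z)$ and $r'=r(z')$, and assume $r\ge r'$. Then $r-r'\le h$. The point $z$ is the less likely to be discarded, so
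\[
\TV(\eta_z,\eta_{z'})=\frac{\operatorname{area}\big(B(z,r)\setminus B(z',r')\big)}{\pi\alpha^2}.
\]
The set $B(z,r)\setminus B(z',r)$ has area at most $2rh$. The annulus $B(z',r)\setminus B(z',r')$ has area at most $2\pi rh$. Hence $\TV(\eta_z,\eta_{z'})\le3rh/\alpha^2$.
\end{proof}

\subsection{The smooth rule}

\begin{lemma}\label{lem:hell}
For the smooth rule, $\TV(P_x,P_y)\le5\|x-y\|/\alpha$.
\end{lemma}

\begin{proof}
We use the Hellinger distance $d_H(P,Q)=\|\sqrt P-\sqrt Q\|_{L^2}$. It dominates total variation, and its square is subadditive over products. Total variation between countable products is the limit of that between their finite marginals. So it suffices to prove $d_H(\eta_z,\eta_{z'})\le5|z-z'|/\alpha$.

Put $g(w)=\sqrt{3/\pi}\,(1-|w|^2)_+$. For $z\in\HP$ let $r=r(z)$, $\theta=\pi r/(2\alpha)$ and $g_z=r^{-1}g((\cdot-z)/r)$. Then $\sqrt{\eta_z}$ is the unit vector $(\sin\theta\;g_z,\ \cos\theta)$ of $L^2(\R^2)\oplus\R$.

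Let $z$ move along a segment of $\HP$ at unit speed, so that $|\dot r|\le1$. Since $g$ is Lipschitz with compact support, $g_z$ is a Lipschitz curve of unit vectors. At almost every time, $\dot g_z\perp g_z$ and
\[
\|\dot g_z\|^2=r^{-2}\big\|\dot z\cdot\nabla g+\dot r\,(g+w\cdot\nabla g)\big\|^2=3r^{-2}(1+\dot r^2).
\]
Indeed, $\dot z\cdot\nabla g$ is odd, $g+w\cdot\nabla g=\sqrt{3/\pi}\,(1-3|w|^2)$ on the disc is even, and both have squared norm $3$. As $\sin\theta\le\pi r/(2\alpha)$, the squared speed of $\sqrt{\eta_z}$ is
\[
\dot\theta^2+\sin^2\theta\,\|\dot g_z\|^2\le7\Big(\frac\pi{2\alpha}\Big)^2<\frac{25}{\alpha^2}.
\]
Integrate along the segment. Points of $\Delta$ are covered by continuity, since $\sqrt{\eta_z}\to(0,1)$ as $r\to0$.
\end{proof}

Proposition~\ref{prop:couple} and Lemma~\ref{lem:tv} prove Theorem~\ref{thm:main}(a). Proposition~\ref{prop:couple} and Lemma~\ref{lem:hell} prove (b), on letting $\|x-y\|\to\dd(X,Y)$. \qed

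\section{Examples}\label{sec:examples}

Each example is built from many copies of two finite diagrams $A$ and $B$ that have several optimal matchings. By scale invariance, we fix the diagrams and take $\alpha$ small. All heights will exceed $\alpha$, so no point is discarded.

\subsection{Aligned groupings}
Let $x^0$ label the tuple $X^0$ made of $n_1$ copies of $A$ followed by $n_2$ copies of $B$. Assume that
\[
\lambda=\frac{n_2}{n_1+n_2}\in\Big[\frac12,\frac23\Big],\qquad\text{and put}\qquad\nu=\lambda n_1=(1-\lambda)n_2.
\]
Call a grouping \emph{aligned} if its selections correspond to the pairs $(A_s,B_s)$ of an optimal matching of $A$ with $B$, in the following way. The selection $s$ has one label at $A_s$ from every copy of $A$, unless $A_s\in\Delta$. It has one label at $B_s$ from every copy of $B$, unless $B_s\in\Delta$.

For such a grouping, $\mean_{x^0}(s)=(1-\lambda)A_s+\lambda B_s$ and $c_{x^0}(G)=\nu W^2$, where $W=W_2(A,B)$. In particular $\sigma(X^0)^2\le\lambda(1-\lambda)W^2$. Expanding the quadratic form \eqref{eq:cost}, we get
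\begin{equation}\label{eq:score}
c_{x^0+w}(G)=\nu W^2-2\Lambda(G)+c_w(G),\qquad\Lambda(G)=\sum_{s\in G}\sum_{a\in s}\big\langle\mean_{x^0}(s)-x^0_a,\,w_a\big\rangle,
\end{equation}
where $0\le c_w(G)\le\|w\|^2$. We call $\Lambda(G)$ the \emph{score}.

\begin{lemma}\label{lem:align}
There is $\epsilon_0>0$, depending only on $A$ and $B$, with the following property. Let $x^0+w$ label $X$, where all $|w_a|\le\epsilon_0$, and let $F_X(Z)\le\sigma(X)^2+\epsilon_0$. Take optimal matchings of $Z$ with the $X_i$, and suppose that they send every label to a point of $Z$. Then grouping the labels by their partner in $Z$ gives an aligned grouping. In particular, every optimal grouping for $x^0+w$ is aligned.
\end{lemma}

\begin{proof}
Write $o(1)$ for quantities that tend to $0$ with $\epsilon_0$, uniformly in $n_1,n_2,w$ and $Z$. By \eqref{eq:mink},
\[
(1-\lambda)W_2(A,Z)^2+\lambda W_2(B,Z)^2=F_{X^0}(Z)\le\lambda(1-\lambda)W^2+o(1).
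\]
For $z\in Z$, let $z^i$ be the position under $x^0$ of its partner in $X_i$. If it has none, let $z^i$ be the projection of $z$ to $\Delta$. Let $i\le n_1<j$. The pairs $(z,z^i)$ match $Z$ with $A$ at cost $W_2(A,Z)^2+o(1)$, and the pairs $(z,z^j)$ do the same for $B$. Adding these costs with weights $1-\lambda$ and $\lambda$ gives
\[
\lambda(1-\lambda)\sum_z|z^i-z^j|^2+\sum_z\big|z-(1-\lambda)z^i-\lambda z^j\big|^2\le\lambda(1-\lambda)W^2+o(1).
\]
The pairs $(z^i,z^j)$ match $A$ with $B$, so the first sum is at least $W^2$. It therefore equals $W^2+o(1)$, and the second sum is $o(1)$. Up to the choice of points on $\Delta$ there are only finitely many matchings, so this one is optimal when $\epsilon_0$ is small.

Moreover, $z=(1-\lambda)z^i+\lambda z^j+o(1)$ for all $z$ and all $i\le n_1<j$. Changing $i$ thus moves $z^i$ by $o(1)$. It then does not move $z^i$ at all, since the distinct points of $A$ are separated from each other and from $\Delta$. The same holds for $j$, so the grouping is aligned. For the last claim, take $Z$ to be the mean of the optimal grouping.
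\end{proof}

In the next two subsections, $n_1=\lfloor N/2\rfloor$ and $n_2=\lceil N/2\rceil$. Points are written as complex numbers relative to the base point $(u,v)=(8,4)$.

\subsection{A square: proof of Theorem \ref{thm:square}}
We use the square configuration of \cite{MTB}, namely $A=\{\pm1\}$ and $B=\{\pm\ii\}$. There are two aligned groupings, $G_+$ and $G_-$, where $G_\pm$ puts $1$ with $\pm\ii$. For $|t|\le8\alpha$, let $X^t$ be obtained by replacing each copy of $A$ with $\{\pm(1+\ii t)\}$. Then
\[
\rho(X^t)\le6,\qquad\dd(X^t,X^{t'})=\sqrt{2n_1}\,|t-t'|.
\]
Assume $\alpha\le\alpha_0:=\min\{\epsilon_0/9,\,10^{-3}\}$. By Lemma~\ref{lem:align}, the random grouping is $G_+$ or $G_-$. Let $f(t)$ be the probability of $G_+$.

In each perturbed diagram, take half the difference of its two points. Average these over the copies of $A$ and over the copies of $B$, obtaining $z_A=1+\ii t+\zeta_A$ and $z_B=\ii+\zeta_B$. The errors $\zeta_A,\zeta_B$ are independent and centered, have modulus at most $\alpha$, and have second moments at most $\alpha^2/(2n_1)$.

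By \eqref{eq:cost}, the cost of $G_\pm$ is a common term minus $\frac2N|n_1z_A\pm n_2z_B|^2$. So $G_+$ is chosen according to the sign of
\[
\langle z_A,z_B\rangle=t+\langle\zeta_A,\ii\rangle+\langle z_A,\zeta_B\rangle.
\]
The last two terms are uncorrelated, and their sum has second moment at most $9\alpha^2/(8n_1)$. Put $t_0=3\alpha/\sqrt{n_1}$. Chebyshev's inequality gives $f(-t_0)\le1/8$, and $f(t)\ge7/8$ for $t\ge t_0$.

Starting from $-t_0$, take $\lceil9\alpha/\delta\rceil\le10\alpha/\delta$ steps of length $\delta/\sqrt{2n_1}$. They end in $[t_0,8\alpha]$. On one of them, say from $t$ to $t'$, the function $f$ increases by at least $\delta/(14\alpha)$. Every coupling of the two PFMs therefore pairs the mean of $G_-$ for $X^t$ with the mean of $G_+$ for $X^{t'}$ with at least this probability.

The second of these means contains $(1-\lambda)(1+\ii t')+\lambda\ii$. This point is at distance at least $2/3$ from $\Delta$ and from both points $\pm((1-\lambda)(1+\ii t)-\lambda\ii)$ of the first mean. Hence
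\[
\WW_p(\mu_{X^t},\mu_{X^{t'}})\ge\frac23\Big(\frac\delta{14\alpha}\Big)^{1/p}\ge\frac6{126}\Big(\frac\delta\alpha\Big)^{1/p}.
\]
This is the theorem for $R=6$. The general case follows by scaling, with $R_0=6/\alpha_0$. \qed

\subsection{A spiral: proof of Theorem \ref{thm:spiral}}
We build diagrams whose mean jumps as soon as one moved point lands outside its original disc, in any direction within a quadrant. Keep the ratios $\theta_l=h_l/\alpha$ fixed, and put $\theta=\min\{1,\sum\theta_l\}$. We choose a large integer $m$, then a large integer $J\ge k$, and then a small $\alpha$.

\medskip\noindent\emph{The routes.} Put $\beta=\pi/m$ and
\[
q_j=(1+\ii\tan\beta)^j=(\cos\beta)^{-j}e^{\ii j\beta},\qquad0\le j\le m.
\]
For large $m$ we have $1\le|q_j|\le9/8$. Let $A$ and $B$ each have $J$ points at each of the sites $0,q_0,\dots,q_m$. Give $A$ one more point at $0$, and give $B$ one more at $q_m$. A bijection between $A$ and $B$ has cost
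\[
\sum_s|B_s-A_s|^2=|q_m|^2+2\sum_s\langle A_s,A_s-B_s\rangle.
\]
By induction, $\cos(l\beta)<\cos^l\beta$ for $2\le l\le m$. Also, $|q_j|$ increases with $j$. So each term of the last sum is nonnegative, and it vanishes exactly when $A_s=B_s$, or $A_s=0$, or $(A_s,B_s)=(q_l,q_{l+1})$ for some $l$.

Counting points at each site shows that the bijections of least cost are those that make the steps of a \emph{route}
\[
0\to q_j\to q_{j+1}\to\dots\to q_m\qquad(\text{route }j,\quad 0\le j\le m)
\]
and leave all other points in place. All heights exceed $|q_m|$, so these are the optimal matchings, and $W=|q_m|$.

\medskip\noindent\emph{The scores.} Obtain $X$ from $X^0$ as follows: in every copy of $A$ and for each $l<m$, move the points at $q_l$ by $\alpha t_l$ in the direction $q_{l+1}-q_l$. The real numbers $t_l$ are chosen below. Obtain $Y$ from $X$ by moving $k$ points of $X_1$, the \emph{probes}, from $0$ to $h_1,\dots,h_k$. For small $\alpha$, the quantities $\dd(X,Y)$ and $T$ are as the theorem states. Perturb $X$ and $Y$ using the same vectors $\xi_a$.

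Let $\alpha V_j$ be the best score along route $j$. A selection with $A_s=B_s$ scores zero. A selection that makes the step $e=B_s-A_s$ scores $\lambda\langle e,w_a\rangle$ for each label from a copy of $A$, and $-(1-\lambda)\langle e,w_a\rangle$ for each label from a copy of $B$. In every diagram, the label used for a step may be chosen freely among those at its site. Hence, for $X$,
\begin{equation}\label{eq:Vbar}
V_j\le\overline V_j:=\nu\Big(2|q_j|+\sum_{l=j}^{m-1}(2+t_l)\,|q_{l+1}-q_l|\Big).
\end{equation}
For $Y$ the same bound holds when $j\ge m/2$, because then $\operatorname{Re}q_j\le0$.

Put $\gamma=1/(12m)$. Choose $t_{m-1},\dots,t_0$ in turn so that $\overline V_j=\overline V_m-3\gamma$ for all $j<m$. Call a draw \emph{good} if every route $j$ has a grouping of score at least $\alpha(\overline V_j-\gamma)$ that uses no probe in its steps. As $J\to\infty$, the vectors $\xi_a$ at each site of each diagram become dense in the disc. So the probability of a good draw tends to $1$.

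For small $\alpha$ we have $\|w\|^2<\gamma\alpha$. By Lemma~\ref{lem:align} and \eqref{eq:score}, the random grouping is then aligned, and its score is within $\gamma\alpha$ of the best. In particular, on a good draw $X$ takes route $m$.

Let $E_m$ be the event that $\langle\theta_l+\xi_l,\,q_j/|q_j|\rangle\ge1+1/m$ for some probe $l$ and some $j<m/2$. On a good draw in $E_m$, use that probe for the first step of route $j$. For $Y$ this gives
\[
V_j\ge\overline V_j-\gamma+\lambda/m\ge\overline V_m+2\gamma.
\]
By \eqref{eq:Vbar}, $Y$ then takes a route of index less than $m/2$.

\medskip\noindent\emph{The probabilities.} Let $E$ be the event that some $\theta_l+\xi_l$ lies in the open first quadrant and outside the closed unit disc. For a given $l$, the area available for this is at least
\[
\int_0^{\theta_l}\sqrt{1-t^2}\,dt\ge\frac{\pi\theta_l}4.
\]
So $\Prob(E)\ge1-\exp(-\frac14\sum\theta_l)\ge0.22\,\theta$. Each outcome in $E$ lies in $E_m$ for all large $m$. We may therefore fix $m$ with $\Prob(E_m)\ge0.21\,\theta$. Then fix $J$ so that a draw fails to be good with probability at most $0.005\,\theta$.

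Now every coupling of $\mu_X$ and $\mu_Y$ pairs, with probability at least $\theta/5$, a mean along route $m$ with a mean along a route $j<m/2$. Up to $O(\alpha)$, the points of the first mean lie in $\{0,q_0,\dots,q_m,\lambda q_m\}$, and the second contains $\lambda q_j$. This last point has positive real part and modulus in $[\frac12,\frac34]$. It is therefore at distance at least $1/4$ from that set and from $\Delta$. So for small $\alpha$,
\[
\WW_p(\mu_X,\mu_Y)\ge\tfrac15(\theta/5)^{1/p}\ge\tfrac1{25}\theta^{1/p}.
\]
Finally, $\Sigma(X)$ and $\Sigma(Y)$ are at most $W/2+O(\alpha)\le5/8$, and $\dd(X,Y)=O(\alpha)$. The theorem follows. \qed

\subsection{A code: proof of Theorem \ref{thm:code}}
The jump in the spiral is small compared with $\rho$, because most points stay in place. Here we let one sensitive choice control $m$ squares at once. The noise in those squares would normally overwhelm that choice, and we use a Hadamard code to cancel it. We choose, in this order, a large $k$, a large power of two $m$, a large $\Gamma$, a large $U$, a small $\ell$, and a large $n$.

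\medskip\noindent\emph{The diagrams $A$ and $B$.} Place centers $\bar u_0,\dots,\bar u_m$ in a row on the $u$-axis with spacing $\Gamma$, with $\bar u_0$ not at an end of the row.
\begin{itemize}
\item For $1\le b\le m$, give $A$ the points $(\bar u_b\pm1,4)$ and give $B$ the points $(\bar u_b,4\pm1)$.
\item Give $A$ the point $(\bar u_0,\sqrt m)$, and give $B$ $k$ copies of each of $(\bar u_0\pm\ell,\ \ell^2/\sqrt m)$.
\end{itemize}
Pairing $(u,v)$ with $(u',v')$, instead of sending both to $\Delta$, yields the \emph{gain} $2vv'-(u-u')^2$. For large $\Gamma$, the gain is negative for points at different centers.

So, up to exchanging coincident points, the optimal matchings are indexed by \emph{states} $\omega=(\omega_0,\dots,\omega_m)\in\{\pm1\}^{m+1}$. In state $\omega$, the point $(\bar u_b\pm1,4)$ is paired with $(\bar u_b,4\pm\omega_b)$. The point $(\bar u_0,\sqrt m)$ is paired with a point at $u=\bar u_0+\omega_0\ell$, and the other $2k-1$ points go to $\Delta$.

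The diagram $Z_\omega$ of midpoints has $2k-1$ low points near $(\bar u_0,0)$. It also has $2m+1$ high points, namely $(\bar u_b\pm\frac12,4\pm\frac{\omega_b}2)$ and one point at $u=\bar u_0+\omega_0\ell/2$. Its multiset of heights does not depend on $\omega$.

\medskip\noindent\emph{Control diagrams.} Take $\ell=0$ for the moment. Let $D$ have $2m+2$ points at height $U$. One lies horizontally halfway between each two consecutive high points, and one lies at horizontal distance $\Gamma$ beyond each end.

For large $U$, an optimal matching of $D$ with $Z_\omega$ uses every high point. It must then minimize the horizontal cost, so it preserves order and omits one point of $D$. That cost is a constant minus the squared horizontal distance from the omitted point to the nearest high point. So there are exactly two optimal matchings, which omit the first and the last point of $D$. They remain the only candidates when $\ell$ is small and $D$ is changed by $O(\ell)$, as the low points have negative gain with every point of $D$.

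Let $\bar u_0\pm g$ be the horizontal positions of the two points of $D$ nearest to $\bar u_0$, and put $\kappa=g\ell$. Given $C\in\{\pm1\}^m$, lower the point of $D$ above $\bar u_b$ by $\kappa C_b$, for $1\le b\le m$. The two matchings then have total gains $\const\pm\kappa y$, where
\[
y=\omega_0+\sum_{b=1}^mC_b\omega_b.
\]
Next move the first point of $D$ horizontally, so that the gain of the matching that uses it changes by $\pm2\kappa m$. This gives two diagrams $D_C^\pm$ with
\[
W_2(D_C^+,Z_\omega)^2+W_2(D_C^-,Z_\omega)^2=\const-\kappa\big(|y-m|+|y+m|\big)=\const-2\kappa\max\{|y|,m\}.
\]
Let $C^1,\dots,C^m$ be the rows of a Hadamard matrix, and call the states $\pm(1,C^j)$ \emph{codewords}. Let $\mathcal E(\omega)$ be the sum of the squared distances from $Z_\omega$ to the $2m$ \emph{controls} $D^\pm_{C^j}$. Then $\mathcal E$ is constant on the codewords, and is larger by $2\kappa$ on all other states.

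\medskip\noindent\emph{The tuples.} Put $\alpha=1/n$. Take $n$ copies each of $A$ and $B$, which we call the \emph{anchors}, together with the controls. Obtain $X^+$ (respectively $X^-$) by raising (respectively lowering) the $k$ points at $u=\bar u_0+\ell$ in every copy of $B$ by $\varepsilon\alpha/(2\sqrt{nk})$. Then $\dd(X^+,X^-)\le\varepsilon\alpha$. For large $n$, both tuples lie in $\BB_R$ with $R=6\sqrt m\ge R_0\alpha$. From here on, implied constants in estimates involving $n$ may depend on the other parameters.

Perturb either tuple. Let $G$ be the optimal grouping and $Z$ its mean. The controls contribute $O(1)$ to the total cost at a Fr\'echet mean of the anchors. So $Z$ minimizes the Fr\'echet function of the anchors up to $O(1/n)$. By Lemma~\ref{lem:align}, the restriction $G_0$ of $G$ to the anchors is aligned, with some state $\omega$.

Let $c(G_0)$ and $\bar Z$ be the cost and mean of $G_0$, computed for the $2n$ perturbed anchors alone. Then $W_2(\bar Z,Z_\omega)=O(1/n)$. Put $t=W_2(Z,\bar Z)$. Each selection of $G_0$ has at least $n$ labels, so by \eqref{eq:cost} the anchors contribute at least $c(G_0)+nt^2$ to the cost of $G$. The controls contribute at least $\mathcal E(\omega)-O(t+1/n)$.

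Compare $Z$ with the mean of any aligned grouping $G_0'$ of the anchors, with state $\omega'$. We get
\[
c(G_0)+\mathcal E(\omega)+nt^2-O(t)\le c(G_0')+\mathcal E(\omega')+O(1/n).
\]
Taking $G_0'=G_0$ shows that $t=O(1/n)$. Let $\Lambda(\omega)$ be the best score in state $\omega$. Since $\|w\|^2=O(1/n)$, equation \eqref{eq:score} now shows that
\begin{equation}\label{eq:state}
\text{the chosen state maximizes }2\Lambda(\omega)-\mathcal E(\omega)\text{ up to }O(1/n).
\end{equation}

\medskip\noindent\emph{The scores.} Up to a term that does not depend on $\omega$,
\[
n\Lambda(\omega)=\sum_{b=1}^m\omega_b\zeta_b+\Psi_{\omega_0}.
\]
The $\zeta_b$ are independent. Each is half a signed sum of $4n$ independent coordinates of the vectors $\xi_a$, so it is centered with variance $n/4$. The last term is
\[
\Psi_{\omega_0}=\frac{\omega_0\ell}2\sum_a u(\xi_a)+\sum_{\text{copies of }B}\ \max_a\Big\langle\tfrac12(-\omega_0\ell,\sqrt m),\ w_a/\alpha\Big\rangle.
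\]
Here the first sum is over the $n$ labels at $(\bar u_0,\sqrt m)$, and each maximum is over the $k$ labels at $u=\bar u_0+\omega_0\ell$.

Let $M_k$ be the largest first coordinate among $k$ independent uniform points of the unit disc. For $0\le t\le2$ we have $\Prob(1-M_k>t)\le e^{-ckt^{3/2}}$ with an absolute $c>0$. Hence $\Var M_k\le c'k^{-4/3}$ with an absolute $c'$. For the tuple $X^\pm$, the variable $(\Psi_+-\Psi_-)/\sqrt{nm}$ has
\[
\text{mean }\ \pm\frac\varepsilon{4\sqrt k}\qquad\text{and variance at most }\ c'k^{-4/3}+\frac1m.
\]

All differences of scores between states are $O(n^{-1/2})$ in probability. So by \eqref{eq:state}, the chosen state is a codeword with probability tending to $1$. Put $\gamma_j=\sum_bC^j_b\zeta_b/\sqrt{nm}$. The best codeword with $\omega_0=1$ outscores the best with $\omega_0=-1$ by
\[
\sqrt{\frac mn}\,\Big(\frac{\Psi_+-\Psi_-}{\sqrt{nm}}+\max_j\gamma_j+\min_j\gamma_j\Big).
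\]
The rows $C^j$ are orthogonal. So as $n\to\infty$, the $\gamma_j$ converge jointly to independent centered Gaussians of variance $1/4$. The maximum of $m$ independent standard Gaussians differs from $\sqrt{2\log m}$ by a quantity that tends to $0$ in probability \cite[Section~1.5]{LLR}. By symmetry, the limit of $\max_j\gamma_j+\min_j\gamma_j$ therefore tends to $0$ in probability as $m\to\infty$.

Now choose $k$ so that $k^{-2/3}$ is a sufficiently small multiple of $\varepsilon/\sqrt k$, and then take $m$ and $n$ large. With probability at least $0.95$, the bracket above has the sign $\pm$ and modulus at least $\varepsilon/(8\sqrt k)$. By \eqref{eq:state}, the tuple $X^\pm$ chooses a codeword with $\omega_0=\pm1$ with probability at least $0.9$.

By Lemma~\ref{lem:group}(c), the corresponding atom of the PFM is within $O(n^{-1/2})$ of $Z$, and hence of $Z_\omega$. Two codewords with opposite $\omega_0$ differ in at least $m/2$ squares. In each such square, both points of one diagram $Z_\omega$ are at distance at least $1$ from the other diagram and from $\Delta$. The two diagrams are thus at distance at least $\sqrt m$, and
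\[
\WW_1(\mu_{X^+},\mu_{X^-})\ge0.8\big(\sqrt m-o(1)\big)\ge R/10.\qed
\]

\section{Conclusions and Future Work}\label{sec:concl}

The continuity of the PFM needs no bound on the number or position of the points. Its constant is governed by the spread $\Sigma$ of the input rather than by a diameter. The parameter $\alpha$ trades accuracy (Lemma~\ref{lem:atoms}) against a H\"older constant of order at least $\alpha^{-1/p}$. The form of the perturbation also matters: the smooth rule is stable in $\ell^2$, while the uniform rule is stable only in a weighted $\ell^1$ sense. For diagrams with many points, this is a reason to prefer the smooth rule.

Several questions are not settled here. For the uniform rule, the best H\"older constant on $\BB_R$, as a function of $N$ and $R/\alpha$ alone, lies between the bounds of Theorem~\ref{thm:square} and Corollary~\ref{cor:holder}. Theorem~\ref{thm:code} shows that it is not of the order of the lower one, but we have not found its growth. We also do not know whether $N$ can be kept fixed in that theorem. In our examples for the second term of Theorem~\ref{thm:main}, the moved points have height above $\alpha$ and $\tau$ is small compared with $\sigma$, so a finer bound may hold when the noise dominates. Finally, we have treated only the ground space $\DD_2$, and it would be interesting to have analogues for the other spaces $\DD_q$.

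\end{document}
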